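\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{\mathscr A}
\newcommand{\K}{\mathscr K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathbf m}
\newcommand{\op}{\mathrm{op}}

\title{Poset associahedra and the edges of the chain polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the face numbers of the poset associahedra obtained from a poset $P$ by substituting chains are recorded by one rational function, whose poles are exactly the non-coordinate edge directions of Stanley's chain polytope. This expresses their exponential growth in terms of the comparability graph of $P$. We also construct a piecewise linear, volume preserving transfer map between the polars of any two poset associahedra with the same comparability graph.
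\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a finite poset with comparability graph $C(P)$. Stanley~\cite{Stanley} explained why the order polynomial of $P$ depends only on $C(P)$: a piecewise linear \emph{transfer map} carries the order polytope to the \emph{chain polytope}, which is the convex hull of the indicator vectors of the stable sets of $C(P)$.

When $P$ is connected, it also has a \emph{poset associahedron} $\A(P)$, a simple polytope constructed by Galashin~\cite{Galashin} and realized explicitly by Sack~\cite{Sack}. Write $f_P(z)=\sum_F z^{\dim F}$, summed over the nonempty faces of $\A(P)$, and $h_P(t)=f_P(t-1)$. Nguyen and Sack~\cite{NS} proved by a bijection that $f_P$ depends only on $C(P)$. They asked for an analogue of the transfer map, and for descriptions of $f_P$, $h_P$, or even the number of vertices, in terms of $C(P)$ \cite[Questions 5.1--5.3]{NS}. We study these questions by substituting chains for all elements of $P$ at once. Substitution of a single chain was studied by Nguyen~\cite{Nguyen}.

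For connected $P$ with $n\ge2$ elements, put $Z_P(t)=h_P(t)/(1-t)^{n-1}$. Put $Z_P=1$ if $n\le 1$, and extend $Z$ multiplicatively over connected components. For $\m\in\Z_{\ge1}^P$, let $P[\m]$ be the poset obtained by replacing each $v\in P$ with a chain of $m_v$ elements, and let $|\m|=\sum_v m_v$.

\begin{definition}\label{def:K}
Define $K_P(\mathbf q,t)\in\Q(t)[[q_v-1: v\in P]]$ by
\[
\sum_{\m} Z_{P[\m]}(t)\prod_{v\in P}\xi_v^{m_v}=K_P(\mathbf q,t)\prod_{v\in P}(q_v-1),
\qquad \xi_v=\frac{(q_v-1)(1-tq_v)}{(1-t)q_v}.
\]
A \emph{chord} of $P$ is a set $\sigma$ of at least two elements that induces a connected bipartite subgraph of $C(P)$. We write $q^\sigma=\prod_{v\in\sigma}q_v$.
\end{definition}

Since $\xi_v=(q_v-1)+O((q_v-1)^2)$, the function $K_P$ determines every $Z_{P[\m]}$, and its value at $\mathbf q=(1,\dots,1)$ is $Z_P$. By~\cite{NS}, it depends only on $C(P)$. By Chv\'atal's theorem~\cite{Chvatal}, two stable sets span an edge of the chain polytope exactly when their symmetric difference induces a connected subgraph. So the chords index the edge directions of the chain polytope other than the coordinate directions. Our main result identifies them with the poles of $K_P$.

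\begin{theorem}\label{thm:main}
For every finite poset $P$ there is a polynomial $N_P\in\Z[\mathbf q,t]$ such that
\[
K_P(\mathbf q,t)=\frac{N_P(\mathbf q,t)}{\prod_{\sigma}(1-tq^\sigma)},
\]
where $\sigma$ runs over the chords of $P$. This fraction is in lowest terms. Moreover, $K_P|_{q_v=0}=K_{P-v}$ for every $v\in P$.
\end{theorem}

The proof gives an explicit formula for $K_P$. From it we find the exact region of convergence of the generating function of the polynomials $h_{P[\m]}$ in terms of $C(P)$ (Proposition~\ref{prop:convergence}). In particular, one number controls the growth of the face numbers.

\begin{theorem}\label{thm:growth}
Let $P$ be connected with at least two elements, and let $b$ be the largest number of vertices in a connected induced bipartite subgraph of $C(P)$. For $z>0$,
\[
\lim_{N\to\infty}\ \max_{|\m|=N} f_{P[\m]}(z)^{1/N}
=\frac{z^2}{\big((1+z)^{1/b}-1\big)\big((1+z)^{1-1/b}-1\big)}.
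\]
For $z=0$, that is, for the number of vertices, the limit is $b^2/(b-1)$.
\end{theorem}

For a chain we have $b=2$, and we recover the growth rates $4$ and $3+2\sqrt2$ of the Catalan and Schr\"oder numbers.

Our last result is the transfer map. Let $\K(P)$ be the boundary complex of the polar of $\A(P)$, and give each of its maximal simplices volume one.

\begin{theorem}\label{thm:transfer}
Let $P$ and $P'$ be connected posets with $C(P)\simeq C(P')$. There is a piecewise linear, volume preserving homeomorphism $|\K(P)|\to|\K(P')|$ which, for every $k\ge1$, restricts to a bijection between the points with barycentric coordinates in $\frac1k\Z$. In particular, it is a bijection on vertices.
\end{theorem}

This answers \cite[Question 5.1]{NS} after passing to polars, for any realization. Counting the points with coordinates in $\frac1k\Z$ gives the theorem of Nguyen and Sack again, just as counting lattice points gives Stanley's. We fall short of a full answer to \cite[Questions 5.2 and 5.3]{NS}. The denominator of $K_P$ and the growth rates are read directly from $C(P)$, but our formula for the numerator uses a transitive orientation.

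\section{Background}

\subsection{Flips}

A subset $S\subseteq P$ is \emph{autonomous} if each element of $P-S$ is below all of $S$, above all of $S$, or incomparable to all of $S$. To \emph{flip} $S$ is to replace its order by the dual order $S^{\op}$, keeping all other relations.

\begin{lemma}[{\cite[Theorem 1]{DPW}}]\label{lem:flips}
Two finite posets with the same comparability graph differ by a sequence of flips.
\end{lemma}

\subsection{Poset associahedra}

A \emph{tube} of $P$ is a convex subset with at least two elements that is connected in $C(P)$. For convex sets this is the same as being connected in the Hasse diagram. We allow $P$ itself as a tube if it is connected. For disjoint tubes, write $\tau\to\tau'$ if some element of $\tau$ is below some element of $\tau'$. A \emph{tubing} is a set of pairwise nested or disjoint tubes on which $\to$ has no directed cycle. It is \emph{proper} if it does not contain $P$.

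\begin{theorem}[{\cite[Theorem 1.2]{Galashin}}]
If $P$ is connected with $n\ge2$ elements, then its proper tubings are the simplices of $\K(P)$, and $\A(P)$ is a simple polytope of dimension $n-2$.
\end{theorem}

A \emph{multitubing} is a multiset of tubes whose underlying set is a tubing. For every finite poset,
\begin{equation}\label{eq:Z}
Z_P(t)=\sum_{M\text{ multitubing}}t^{|M|}.
\end{equation}
Indeed, both sides are multiplicative over components. For connected $P$ with $n\ge2$, the right side is $(1-t)^{-1}\sum_{T\text{ proper}}(t/(1-t))^{|T|}=t^{n-2}h_P(1/t)/(1-t)^{n-1}$, and $h_P$ is palindromic by the Dehn--Sommerville relations.

We regard linear extensions as words. The following test for acyclicity is standard.

\begin{lemma}\label{lem:intervals}
A set $T$ of pairwise nested or disjoint tubes is a tubing if and only if some linear extension of $P$ has every tube of $T$ as an interval.
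\end{lemma}

\begin{proof}
Given such an extension, all arrows point from left to right. Conversely, let $T$ be a tubing. We may assume $P\notin T$. Partition $P$ into the maximal tubes of $T$ and singletons, and define $\to$ on these blocks as above. Suppose that a shortest directed cycle contains $\beta\to\{x\}\to\beta'$. If $\beta=\beta'$, then $\beta$ is not convex, and otherwise $\beta\to\beta'$ shortens the cycle. So a shortest cycle consists of tubes, and hence there is none. Order the blocks compatibly with $\to$, and order each block by induction.
\end{proof}

\subsection{Chords}

For a tube $B$, let $\partial B$ be the set of its minimal and maximal elements. No element of $B$ is both minimal and maximal. The next correspondence is essentially the one used to count the edges of order and chain polytopes in~\cite{HLSS,Lee}.

\begin{lemma}\label{lem:chords}
The map $B\mapsto\partial B$ is a bijection from tubes to chords. Its inverse takes the convex hull.
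\end{lemma}

\begin{proof}
The set $\partial B$ is a union of two antichains, and its convex hull is $B$. For $x\in B$, the minimal elements $\preceq x$ and the maximal elements $\succeq x$ all lie in one component of $\partial B$. Comparable elements of $B$ give the same component, so $\partial B$ is connected. Conversely, a chord contains no three-element chain, so each of its elements is minimal or maximal in it. Its convex hull is a tube with the same minimal and maximal elements.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Proof sketch}

A tube of $P[\m]$ that is not inside one of the substituted chains projects to a tube of $P$. Disjoint tubes can have overlapping projections, since one may end in a chain in which the other begins. We describe the possible families of projections and count the multitubings over each family. The count factors over the elements of $P$, and the variables $q_v$ are chosen to make the factors simple.

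\begin{definition}
Two tubes $B,B'$ of $P$ \emph{touch} if every common element is maximal in one of them and minimal in the other. In particular, disjoint tubes touch. For touching tubes, write $B\to B'$ if some element of $B$ is strictly below some element of $B'$.

A \emph{loose tubing} is a set $T$ of tubes, any two of which are nested or touch, on which $\to$ has no directed cycle. A \emph{joint} of $T$ is an element that is maximal in one tube of $T$ and minimal in another. Let $J(T)$ be the set of joints.
\end{definition}

If $B\subseteq B'$, then no minimal element of $B$ is maximal in $B'$, and no maximal element of $B$ is minimal in $B'$. So nested tubes never touch, and tubings are the loose tubings without joints.

\begin{proposition}\label{prop:formula}
For every finite poset $P$,
\begin{equation}\label{eq:formula}
K_P(\mathbf q,t)=\sum_{T\text{ loose tubing}}\ \prod_{B\in T}\frac{tq^{\partial B}}{1-tq^{\partial B}}\ \prod_{v\in J(T)}\Big(1-\frac1{q_v}\Big).
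\end{equation}
\end{proposition}

\begin{example}
The chain $1\prec2\prec3$ has tubes $12$, $23$ and $123$. Every set of them is a loose tubing, and $2$ is a joint when both $12$ and $23$ are present. Hence
\[
K_P=\frac{1-t^2q_1q_2q_3}{(1-tq_1q_2)(1-tq_1q_3)(1-tq_2q_3)}.
\]
This is symmetric in $q_1,q_2,q_3$. At $\mathbf q=(1,1,1)$ it equals $(1+t)/(1-t)^2$.
\end{example}

\subsection{Proof details}

Let $C_k$ be the chain with $k$ elements.

\begin{lemma}\label{lem:chain}
We have $q_v=\sum_{k\ge0}Z_{C_k}(t)\,\xi_v^k$.
\end{lemma}

\begin{proof}
Call the series $q$, and write $\xi=\xi_v$. A multitubing of a chain is a sequence of uncovered elements and maximal tubes. A maximal tube of size $k\ge2$, with its contents, contributes $tZ_{C_k}\xi^k$. Thus $1/q=1-\xi-t(q-1-\xi)$, which rearranges to $(1-t)\xi=(q-1)(1-tq)/q$.
\end{proof}

Let $E_v\subseteq P[\m]$ be the chain replacing $v$. Call a tube of $P[\m]$ \emph{inner} if it lies in some $E_v$, and \emph{outer} otherwise. The \emph{shadow} of an outer tube $\tau$ is $\{v:\tau\cap E_v\ne\emptyset\}$.

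\begin{observation}\label{obs:outer}
By convexity and connectivity, the shadow $B$ of an outer tube $\tau$ is a tube of $P$. For $v\in B$, the set $\tau\cap E_v$ is
\begin{itemize}
\item a nonempty initial segment of $E_v$ if $v$ is maximal in $B$,
\item a nonempty final segment of $E_v$ if $v$ is minimal in $B$,
\item all of $E_v$ otherwise.
\end{itemize}
Conversely, every choice of a tube $B$ and of such segments gives an outer tube.
\end{observation}

\begin{lemma}\label{lem:shadows}
A set of pairwise nested or disjoint outer tubes is a tubing if and only if its shadows form a loose tubing. Two of its tubes are disjoint if and only if their shadows touch.
\end{lemma}

\begin{proof}
Let $\tau,\tau'$ have shadows $B,B'$. If $\tau$ and $\tau'$ are nested, so are $B$ and $B'$. Suppose that they are disjoint, and let $v\in B\cap B'$. They do not share the first element of $E_v$, so $v$ is minimal in one of $B,B'$. They do not share the last, so $v$ is maximal in the other. Thus $B$ and $B'$ touch. This proves the second claim.

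For disjoint $\tau,\tau'$, it is clear that $B\to B'$ implies $\tau\to\tau'$. Conversely, let $x\in\tau$ be below $y\in\tau'$. If $x$ and $y$ lie in different chains, then $B\to B'$. If both lie in $E_v$, then $v$ is maximal in $B$, so some element of $B$ is strictly below $v\in B'$. Again $B\to B'$. Hence one relation has a directed cycle exactly when the other does.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:formula}]
Fix a multiset $M$ of tubes of $P$ whose underlying set $T$ is a loose tubing. We count the multitubings of all the posets $P[\m]$ whose outer tubes have multiset of shadows $M$. By Lemma~\ref{lem:shadows}, every multitubing is counted for exactly one $M$.

List $M$, with repetitions, in an order refining inclusion. Suppose that $v$ is maximal in $i_v$ members of $M$ and minimal in $o_v$ members. The former are pairwise nested, because no two of them touch, and so are the latter.

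By Observation~\ref{obs:outer} and Lemma~\ref{lem:shadows}, choosing the outer tubes amounts to choosing, independently for each $v$,
\begin{itemize}
\item a weakly increasing sequence of $i_v$ nonempty initial segments of $E_v$, and
\item a weakly increasing sequence of $o_v$ nonempty final segments of $E_v$,
\end{itemize}
with the initial segments disjoint from the final ones. Indeed, these conditions say that nested shadows lift to tubes nested in the order of the list, and that touching shadows lift to disjoint tubes. Equivalently, we cut $E_v$ into $i_v+o_v+1$ consecutive \emph{pieces}. Pieces may be empty, except that the first is nonempty if $i_v>0$, the last is nonempty if $o_v>0$, and $E_v$ is nonempty.

An inner tube is nested with or disjoint from every outer tube exactly when it lies in one piece. We claim that arbitrary multitubings of the pieces may be added. Take a linear extension in which the outer tubes are intervals, and move the elements of each piece next to its first element. Each piece is autonomous, and each outer tube contains it or misses it. So the result is a linear extension in which all outer tubes and all pieces are intervals. The claim follows from Lemma~\ref{lem:intervals}.

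By Lemma~\ref{lem:chain}, an unrestricted piece contributes $q_v$ and a nonempty piece contributes $q_v-1$. So $v$ contributes $(q_v-1)^2q_v^{i_v+o_v-1}$ if it is a joint, and $(q_v-1)q_v^{i_v+o_v}$ otherwise. By \eqref{eq:Z} and Definition~\ref{def:K}, the contribution of $M$ to $K_P$ is
\[
\prod_{B\in M}tq^{\partial B}\prod_{v\in J(T)}(1-1/q_v).
\]
Summing over the multiplicities of the tubes in $T$ gives \eqref{eq:formula}.
\end{proof}

\begin{lemma}\label{lem:delete}
Setting $q_v=0$ in $K_P$ gives $K_{P-v}$.
\end{lemma}

\begin{proof}
A joint lies in $\partial B$ for at least two tubes $B\in T$. So the numerator of each term of \eqref{eq:formula} is a polynomial, and it is divisible by $q_v$ whenever $v\in\partial B$ for some $B\in T$. Only the other terms survive.

By Lemma~\ref{lem:chords}, the map $B\mapsto B-v$ is a bijection from the tubes of $P$ with $v\notin\partial B$ to the tubes of $P-v$. It preserves minimal and maximal elements. It preserves inclusion, since $B\subseteq B'$ if and only if $\partial B\subseteq B'$. It preserves the existence of an element of $B$ strictly below an element of $B'$, since these may be taken minimal and maximal respectively.

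The map also preserves touching, unless $v\in B\cap B'$. In that case $B$ and $B'$ do not touch, and each has elements strictly below and strictly above $v$. So if $B-v$ and $B'-v$ touch, they form a directed $2$-cycle. In both posets, then, such a pair occurs in a loose tubing only if it is nested. Hence the surviving terms are exactly the terms of $K_{P-v}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:formula} and Lemma~\ref{lem:chords} give the stated form of $K_P$, and Lemma~\ref{lem:delete} gives the last assertion. The factors $1-tq^\sigma$ are distinct and irreducible. Suppose that one of them divides $N_P$. Setting $q_v=0$ for $v\notin\sigma$, we find that it divides $N_\sigma$. All other chords of the poset $\sigma$ are smaller than $\sigma$. Hence the coefficient of $t^k$ in $K_\sigma$ has degree at most $k(|\sigma|-1)+O(1)$ in $\mathbf q$.

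On the other hand, $\sigma$ has no three-element chain, so its loose tubings have no joints. Thus \eqref{eq:formula} for $K_\sigma$ has no cancellation, and the term $T=\{\sigma\}$ contributes $t^k(q^\sigma)^k$ for every $k\ge1$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:growth}}

Let $P$ be connected with $n\ge2$ elements, and fix $0<t\le1$. Set
\[
H(\mathbf x)=\sum_{\m}h_{P[\m]}(t)\prod_v x_v^{m_v},\qquad \eta(x)=\sum_{k\ge1}h_{C_k}(t)x^k,
\]
where $h_{C_1}=1$. Write $\eta_v=\eta(x_v)$. Taking $\xi_v=(1-t)x_v$ gives $q_v=1+(1-t)\eta_v$. The relation between $\xi_v$ and $q_v$ becomes
\[
x=\frac{\eta(1-t\eta)}{1+(1-t)\eta},
\]
which also holds at $t=1$ because the coefficients are polynomial in $t$. Solving this quadratic shows that $\eta$ converges for $x\ge0$ exactly when $x\le x^*:=(1+\sqrt t)^{-2}$, and that $\eta(x^*)=1/(t+\sqrt t)$. For each chord $\sigma$, put
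\[
\psi_\sigma=t\sum_{\emptyset\ne A\subseteq\sigma}(1-t)^{|A|-1}\prod_{v\in A}\eta_v,
\qquad\text{so that}\qquad 1-tq^\sigma=(1-t)(1-\psi_\sigma).
\]

\begin{proposition}\label{prop:convergence}
For positive real $\mathbf x$, the series $H(\mathbf x)$ converges if and only if $x_v\le x^*$ for all $v\in P$ and $\psi_\sigma<1$ for all chords $\sigma$.
\end{proposition}

\begin{proof}
For $t<1$ we have $H=(1-t)^{-1}K_P\prod_v(q_v-1)$, so \eqref{eq:formula} gives
\begin{equation}\label{eq:H}
H=\prod_{v\in P}\eta_v\ \sum_T(1-t)^{n-1+|J(T)|-|T|}\prod_{B\in T}\frac{tq^{\partial B}}{1-\psi_{\partial B}}\prod_{v\in J(T)}\frac{\eta_v}{q_v}.
\end{equation}
A loose tubing $T$ lifts to a tubing with $|T|$ tubes on the poset obtained by doubling its joints. That poset is connected with $n+|J(T)|$ elements, so $|T|\le n+|J(T)|-1$. The exponent of $1-t$ is therefore nonnegative, and \eqref{eq:H} holds at $t=1$ too. Each denominator $q_v$ cancels against a factor $q^{\partial B}$. So every term is a series in $\mathbf x$ with nonnegative coefficients, and it converges under the stated conditions.

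Conversely, the convex hull of a chord $\sigma$ belongs to a maximal tubing, which has $n-1$ tubes, including $P$, and no joints. Its term in \eqref{eq:H} shows that, coefficientwise,
\begin{equation}\label{eq:lower}
H\ \ge\ \frac{t^{n-1}\prod_v\eta_v}{1-\psi_\sigma}.
\end{equation}
So the conditions are necessary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Set every $x_v$ equal to $x$. Then $\psi_\sigma$ is largest for a chord $\sigma$ of size $b$. This value reaches $1$ when $q_v=t^{-1/b}$ if $t<1$, and when $\eta=1/b$ if $t=1$. Since $b\ge2$, this happens at a point $x_b\le x^*$, namely
\[
x_b=\frac{(1-t^{1/b})(1-t^{1-1/b})}{(1-t)^2}\quad(t<1),\qquad x_b=\frac{b-1}{b^2}\quad(t=1).
\]
By Proposition~\ref{prop:convergence}, $H$ has radius of convergence $x_b$.

The series $1/(1-\psi_\sigma)=\sum a_Nx^N$ also has radius $x_b$. It satisfies $a_1>0$ and $a_{N+N'}\ge a_Na_{N'}$, so $a_N^{1/N}\to1/x_b$ by Fekete's lemma. By \eqref{eq:lower}, the $N$th root of the coefficient of $x^N$ in $H$ has the same limit. There are only polynomially many $\m$ with $|\m|=N$, so
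\[
\max_{|\m|=N}h_{P[\m]}(t)^{1/N}\longrightarrow 1/x_b.
\]
Finally, take $t=1/(1+z)$. Palindromicity gives $f_{P[\m]}(z)=(1+z)^{N-2}h_{P[\m]}(t)$. The required limit is thus $(1+z)/x_b$, which simplifies to the stated value.
\end{proof}

\section{Proof of Theorem \ref{thm:transfer}}

\subsection{Proof sketch}

By Lemma~\ref{lem:flips}, we may assume that $P'$ is obtained from $P$ by flipping an autonomous set $S$. If $S=P$ or $|S|\le1$, the two posets have the same tubings, so we exclude these cases.

Following~\cite{NS}, call a tube \emph{good} if it is contained in $S$, is disjoint from $S$, or contains $S$. Call it \emph{bad} otherwise. The posets $P$ and $P'$ have the same good tubes. A bad tube consists of a part outside $S$ and a part inside $S$, and in a tubing each kind of part varies monotonically. Nguyen and Sack reverse the inside parts discretely. We reverse them against a continuous parameter measured by barycentric coordinates. This is modeled on the change between two opposite staircase triangulations of a product of simplices.

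\subsection{Proof details}

Let $\tau$ be a bad tube, and call $X=\tau-S$ its \emph{label}. By connectivity, $X$ contains an element below $S$ or an element above $S$. By convexity it does not contain both. In the first case $\tau$ is \emph{lower}, and $\tau=X\cup I$. In the second case $\tau$ is \emph{upper}, and $\tau=X\cup(S-I)$. In both cases $I$ is a nonempty proper order ideal of $S$, which we call the \emph{cut} of $\tau$.

\begin{observation}\label{obs:labels}
Suppose that $X\subseteq P-S$ contains an element below $S$ and none above, and let $I$ be any nonempty order ideal of $S$. Then $X\cup I$ is a tube if and only if $X\cup\{s\}$ is a tube of the poset obtained by collapsing $S$ to a point $s$. The dual statement holds for upper tubes. So any label may be combined with any cut, and $P$ and $P'$ have the same labels. The cuts of $P'$ are the complements in $S$ of the cuts of $P$.
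\end{observation}

A \emph{weighted tubing} is a nonnegative real function $w$ on tubes whose support is a proper tubing. Those of total weight one form $|\K(P)|$.

Fix $w$, and use Lemma~\ref{lem:intervals} to choose a linear extension $u$ in which the tubes of its support are intervals. Among these tubes, each lower tube contains the first letter of $S$ in $u$ but not the last. Each upper tube contains the last but not the first. So the lower tubes are nested, the upper tubes are nested, and the two families are disjoint, as in~\cite{NS}.

List the bad tubes as $\tau_1,\dots,\tau_r$, with the lower tubes first in increasing order, followed by the upper tubes in decreasing order. Their cuts weakly increase along this list.

\begin{definition}
Let $\lambda=\sum_jw(\tau_j)$, and divide $[0,\lambda]$ into consecutive intervals of lengths $w(\tau_1),\dots,w(\tau_r)$. For $s$ in the $j$th interval, let $X(s)$ and $I(s)$ be the label and cut of $\tau_j$. Let $\tau'(s)$ be the bad tube of $P'$ with
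\[
\text{label } X(s)\qquad\text{and cut}\qquad S-I(\lambda-s).
\]
Define $\Psi(w)$ to agree with $w$ on good tubes, and to give a bad tube $\tau'$ of $P'$ the length of $\{s:\tau'(s)=\tau'\}$.
\end{definition}

\begin{lemma}\label{lem:welldefined}
The function $\Psi(w)$ is a weighted tubing of $P'$.
\end{lemma}

\begin{proof}
Let $\tau'_1,\dots,\tau'_p$ be the bad tubes of positive weight, in order of $s$. Call their labels $X_j$ and their cuts $I'_j$, so that $I'_1\subseteq\dots\subseteq I'_p$.

We first check that the tubes are nested or disjoint. Along the list, lower tubes increase and upper tubes decrease, and each lower tube is disjoint from each upper tube. For a good tube that contains or avoids $S$, its relation to a bad tube depends only on the label, and all labels already occur in $w$. A good tube inside $S$ lies on one side of every old cut, and hence of every new cut.

Next we construct a linear extension for Lemma~\ref{lem:intervals}. Delete the letters of $S$ from $u$ to get a word $u_0$, and list $S$ in the reverse of its order in $u$. Each $I'_j$ is an initial segment of this list. If $p=0$, insert the whole list where the first letter of $S$ stood. All good tubes are then intervals, and we are done.

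Suppose that $p>0$. Each $X_j$ is an interval of $u_0$. Let $g_j$ be the gap of $u_0$ at its right end if $\tau'_j$ is lower, and at its left end if $\tau'_j$ is upper. The gaps $g_1,\dots,g_p$ move weakly from left to right. They lie weakly between the gaps that held the first and last letters of $S$. Put $I'_{p+1}=S$. Insert the block $I'_1$ at $g_1$, and then insert the block $I'_{j+1}-I'_j$ at $g_j$ for $j=1,\dots,p$, always keeping $S$ in the listed order. All letters below $S$ precede $g_1$, and all letters above $S$ follow $g_p$. So the resulting word is a linear extension of $P'$.

If $\tau'_j$ is lower, then $X_j$ contains a letter below $S$ and therefore begins before $g_1$. The blocks making up $I'_j$ are inserted inside $X_j$ or directly after it, and all other blocks follow them. So $\tau'_j$ is an interval. The upper case is symmetric.

It remains to consider a good tube $\rho$. If $\rho\subseteq S$, then it is consecutive in the list and lies in one block. If $\rho\supseteq S$, then every $g_j$ is inside or at an end of the interval $\rho-S$ of $u_0$. If $\rho\cap S=\emptyset$, then no $g_j$ separates two letters of $\rho$, since $\rho$ is contained in or disjoint from $X_j$. In each case $\rho$ is an interval of the new word.
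\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
The map $\Psi$ preserves total weight. The step functions attached to $\Psi(w)$ are $X(s)$ and $S-I(\lambda-s)$, so the same construction for $P'$ is inverse to $\Psi$.

On the cone of weights supported in a fixed tubing, each new bad weight is the length of the intersection of two intervals whose endpoints are sums of old weights. This description remains valid when some weights vanish. Hence $\Psi$ is continuous and piecewise linear with integer coefficients, and so is its inverse. Both are homogeneous, so they give bijections on the weighted tubings with values in $\frac1k\Z$.

Subdivide each maximal cone according to the relative order of the interval endpoints. On each full-dimensional region, $\Psi$ maps into a single maximal cone by an integer matrix with integer inverse. Its determinant is therefore $\pm1$. Restricting to total weight one gives the required homeomorphism.
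\end{proof}

\section{Open questions}

\begin{question}
Is there a formula for $N_P$ that makes no use of a transitive orientation? One cannot expect a simplicial complex on the chords that is canonically attached to $C(P)$. For a triangle, such a complex would need three vertices and two edges, and would have to be invariant under all permutations of its vertices.
\end{question}

\begin{question}
Theorem~\ref{thm:growth} maximizes over $\m$. For a fixed $\m$, can the growth rate of $f_{P[N\m]}(z)$ as $N\to\infty$ be read from $C(P)$ in a similar way?
\end{question}

\begin{question}
Is $K_P$ the multigraded Euler characteristic of a natural complex attached to the toric variety of the chain polytope?
\end{question}

\begin{thebibliography}{9}

\bibitem{Chvatal} V. Chv\'atal, \emph{On certain polytopes associated with graphs}, J. Combin. Theory Ser. B \textbf{18} (1975), 138--154.

\bibitem{DPW} B. Dreesen, W. Poguntke, and P. Winkler, \emph{Comparability invariance of the fixed point property}, Order \textbf{2} (1985), 269--274.

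\bibitem{Galashin} P. Galashin, \emph{$P$-associahedra}, arXiv:2110.07257.

\bibitem{HLSS} T. Hibi, N. Li, Y. Sahara, and A. Shikama, \emph{The numbers of edges of the order polytope and the chain polytope of a finite partially ordered set}, arXiv:1508.00187.

\bibitem{Lee} J. Lee, \emph{A refinement of the edge theorem for order and chain polytopes}, arXiv:2610.07413.

\bibitem{Nguyen} S. Nguyen, \emph{An identity involving $h$-polynomials of poset associahedra and type B Narayana polynomials}, arXiv:2407.04517.

\bibitem{NS} S. Nguyen and A. Sack, \emph{The poset associahedron $f$-vector is a comparability invariant}, arXiv:2310.00157.

\bibitem{Sack} A. Sack, \emph{A realization of poset associahedra}, arXiv:2301.11449.

\bibitem{Stanley} R. P. Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom. \textbf{1} (1986), 9--23.

\end{thebibliography}

\end{document}
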